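\documentclass[10pt,letterpaper,twocolumn]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=0.75in]{geometry}

\title{Mode-resolved Photon Counting with Arbitrarily Small Error\\ in a Uniform Waveguide without Group-Velocity Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quantum frequency conversion can separate overlapping temporal modes, but designs that approach perfect selectivity have relied on dispersion engineering, interferometers, or cavities. We prove that, in the standard coupled-mode model, shaping the pump is enough. One pass through a uniform $\chi^{(2)}$ waveguide with any three distinct group velocities can convert any chosen mode out of any finite orthogonal set, with efficiency arbitrarily close to one and crosstalk arbitrarily close to zero. The required length depends on neither the number of modes nor the error, and we find its exact threshold when the pump is the fastest or the slowest wave. With $d$ passes, photons in $d$ modes can be counted with arbitrarily small error.
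\end{abstract}

The temporal modes of light form a large alphabet that fits in a single fiber, which makes them attractive for quantum communication and computation \cite{Brecht}. To read this alphabet, a receiver must distinguish pulses that overlap in both time and frequency. Quantum frequency conversion (QFC) \cite{Kumar} can do so, because the pump determines which signal mode is converted \cite{Eckstein}. Huang and Kumar proposed cascading such converters for mode-resolved photon counting (MRPC), and argued that pump shaping should give single-mode conversion whatever the dispersion \cite{HK}. Their numerical example converts the wanted mode with probability about $0.6$ and an unwanted one with probability about $0.1$.

Later work found a trade-off between efficiency and crosstalk. In surveys of the dispersion regimes, the best single-stage selectivity was about $0.83$, obtained with the pump velocity matched to one of the other waves \cite{Reddy13,Ansari}. A recent velocity-matched device reaches $89.6\%$ conversion, with its $96.8\%$ selectivity measured at low gain \cite{Babel}. Selectivities tending to one have been predicted for interferometric chains of converters \cite{TMI,Quesada} and for cavities \cite{Cavity}. Closest to our work are the studies that optimize the pump for a given finite alphabet \cite{Kowligy,Manurkar}. For one of four modes, the simulations of Ref.~\cite{Manurkar} give $94\%$ conversion, with $7.5\%$, $3.7\%$, and $1.5\%$ for the other three. The residue was attributed to the single-stage limit.

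In this Letter, we show that for a finite alphabet the coupled-mode equations impose no such limit, provided the three group velocities are distinct. Loss and crosstalk can both be made arbitrarily small in one pass, without changing the waveguide. This proves a finite-alphabet version of the expectation of Ref.~\cite{HK}, for arbitrarily prescribed modes.

We keep the architecture of Ref.~\cite{HK}. The signal crosses a series of identical waveguides, or one waveguide in a loop, and the sum-frequency (SF) light is counted after each pass. Our pump performs three operations within a pass. At the entrance it acts as a time lens \cite{Lens}, giving each time bin of the signal its own frequencies. In the interior it acts as a spectral phase filter that compresses the signal. At the exit it acts as a gate that leaves only the wanted superposition of bins in the SF band. Alternating temporal and spectral phases in separate components is a known way to transform temporal modes \cite{Ashby}. The other borrowed techniques are credited where we use them.

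A lossless, uniform waveguide of length $L$ with an undepleted pump $f(t)$ is described in the pump frame by \cite{HK}
\begin{subequations}\label{eom}
\begin{align}
(\partial_z+\mu\partial_t)a&=i\eta f(t)\,b,\\
(\partial_z+\nu\partial_t)b&=i\eta^*f^*(t)\,a.
\end{align}
\end{subequations}
Here $a$ and $b$ are the signal and SF fields, $\mu$ and $\nu$ are their inverse group velocities relative to the pump, and $\eta\ne0$ is constant. The equations are linear, so we may treat $a$ and $b$ as single-photon amplitudes. With $\Psi=(a,b)$ they read $i\partial_z\Psi=K\Psi$, and the waveguide applies the unitary operator $S=e^{-iKL}$. Its signal-to-SF block is the Green's function $G$. Norms of fields are $L^2$ norms.

For signals confined to a window of duration $T$, define
\begin{equation}\label{Lc}
L_c=\begin{cases}T/|\mu-\nu|,&\mu\nu>0,\\[2pt]
T/|\mu|+T/|\nu|,&\mu\nu<0.\end{cases}
\end{equation}

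\medskip\noindent\textbf{Theorem.} \emph{Let $\mu\nu\neq0$, $\mu\ne\nu$, and $L>L_c$. Let $\mathcal C$ be a finite-dimensional space of signals in the window, $\psi\in\mathcal C$ a normalized mode, and $\varepsilon>0$. There is a smooth pump of finite duration such that}
\begin{equation}\label{main}
\big\|S(c\psi+v,\,0)-(Wv,\,c\phi)\big\|\le\varepsilon\,\|c\psi+v\|
\end{equation}
\emph{for all complex $c$ and all $v\in\mathcal C$ orthogonal to $\psi$. Here $\phi$ is a normalized SF mode, and $W$ is a linear isometry whose outputs again lie in a window of duration $T$. Conversely, if $L<T/|\mu-\nu|$, the window contains two orthogonal modes that every pump converts with equal probability.}\medskip

The converse follows from causality. Light entering at $t$ leaves between $t+\mu L$ and $t+\nu L$. Take normalized pulses $p_1,p_2$ at the two ends of the window, separated by more than $|\mu-\nu|L$. Their outputs do not overlap, so $(p_1\pm p_2)/\sqrt2$ are converted equally. The threshold (\ref{Lc}) is therefore exact for $\mu\nu>0$.

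We construct the pump in five steps. Reversing $t$ changes the signs of both $\mu$ and $\nu$, so we take $\mu>0$ and the window $[0,T]$. We regard $z$ as the evolution variable: the waves move along the $t$ axis with speeds $\mu$ and $\nu$, and ``right'' means larger $t$. The \emph{waveform} of light passing a fixed $t$ is its flux amplitude, $\sqrt\mu\,a$ or $\sqrt{|\nu|}\,b$, as a function of $z$. The spectrum of a waveform $g$ is $\tilde g(k)=(2\pi)^{-1/2}\int g(z)e^{ikz}dz$. The sign $\approx$ means that the error can be made arbitrarily small in norm.

The first step is to identify the elements that a pump can imitate. Put $V=\mathrm{diag}(\mu,\nu)$, $D=|V|^{1/2}$, and $\Sigma=\mathrm{diag}(1,\pm1)$, where $\pm$ is the sign of $\nu$. Define $M(t)$ by $M(-\infty)=1$ and
\begin{equation}
M'=\frac{i}{\sqrt{|\mu\nu|}}
\begin{pmatrix}0&\eta f\\ \pm\eta^*f^*&0\end{pmatrix}M.
\end{equation}
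Then $M^\dagger\Sigma M=\Sigma$ and $\det M=1$, so $M$ lies in SU(2) for $\nu>0$ and in SU(1,1) for $\nu<0$. Substitution in Eqs.~(\ref{eom}) gives
\begin{equation}\label{KM}
K\,(D^{-1}M\chi)=-iVD^{-1}M\chi'
\end{equation}
for every $\chi$ with $\chi,\chi'\in L^2$. This formula defines a self-adjoint $K$ for any piecewise continuous path $M$ in the group that is constant to the left and to the right of a bounded interval. Indeed, acting on $\chi$, it is $(M^\dagger D^{-2}M)^{-1}(-i\Sigma\partial_t)$ in the inner product with the bounded, uniformly positive weight $M^\dagger D^{-2}M$.

Suppose that such paths $M_n$ converge to $M$ boundedly and almost everywhere. Set $\Psi_n=D^{-1}M_n\chi$ and $\Psi=D^{-1}M\chi$. Dominated convergence gives $\Psi_n\to\Psi$ and $K_n\Psi_n\to K\Psi$. For nonreal $E$, the resolvents $(K_n-E)^{-1}$ are uniformly bounded, so $(K_n-E)^{-1}(K-E)\Psi\to\Psi$. By Trotter's theorem, strong convergence of resolvents implies strong convergence of the unitary groups \cite{RS}. Hence $S_n\to S$, uniformly on the unit ball of any finite-dimensional input space.

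Every such path starting at $1$ is a limit of step functions. Each jump is a finite product of exponentials of off-diagonal generators, since these generate the Lie algebra of the connected group. Each exponential is produced by an arbitrarily short smooth pump pulse of suitable area and phase (cf.\ Ref.~\cite{Seba}). We may therefore design with two ideal elements.

One is a \emph{scatterer}, a jump of $M$. For $\nu>0$ it applies any SU(2) matrix to the two flux amplitudes. For $\nu<0$ it is a partial mirror, mapping the amplitudes incident from the left and right to those returned to the left and right. The SU(1,1) condition says that this map can be any symmetric unitary matrix with nonzero off-diagonal entries.

The other is a \emph{mask}. Let $\mathcal P=\mathrm{diag}(e^{i\varphi},e^{-i\varphi})$, with $\varphi(t)$ piecewise continuous and zero outside the window. Replacing $M$ by $\mathcal P^{-1}M$ replaces $S$ by $\mathcal P^{-1}S\mathcal P$. The output factor changes no intensity, so we may freely multiply the input by $e^{i\varphi(t)}$.

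The second step is to build filters. Let $P(w)$ be a polynomial of degree $m$ with $|P|<1$ on the unit circle. We claim that a train of scatterers with spacing $h$ can multiply a spectrum by $P(e^{ik\sigma})$ while moving the light to the other band. Here $\sigma=h|1/\mu-1/\nu|$.

For $\nu>0$ this is the Shinnar--Le Roux construction \cite{SLR}. Apart from a common delay, each gap multiplies the slower wave by $w=e^{ik\sigma}$. By the Fej\'er--Riesz theorem, $1-|P|^2$ is the squared modulus of a polynomial of degree at most $m$. Thus $P$ is one component of a two-component polynomial $X=\sum_{p=0}^mX_pw^p$ of unit length on the circle. For $m\ge1$, the coefficient of $w^m$ in $|X|^2=1$ gives $X_0^\dagger X_m=0$. Choose the last scatterer so that undoing it puts $X_0$ in the faster wave and $X_m$ in the slower one. Undoing the last gap then lowers the degree by one. After $m$ repetitions a constant unit vector remains, which the first scatterer produces from either input band. The train adds a common delay $mh/\max(\mu,\nu)$, proportional to $m\sigma$.

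For $\nu<0$ we work in reflection and use Schur's algorithm \cite{Schur}. Take a mirror with diagonal entries $\gamma,-\gamma^*$ and transmission $\sqrt{1-|\gamma|^2}$, followed by a gap and a reflector $r_1$. The total reflection is $r=(\gamma+wr_1)/(1+\gamma^*wr_1)$. Start with $r=P$ and choose $\gamma=r(0)$. By Schwarz's lemma, $r_1$ is again analytic in the disk with $\sup|r_1|<1$, so the step can be repeated. The first $p$ mirrors reproduce the response of $P$ exactly for delays below $p\sigma$. Since $z\le L$, finitely many suffice.

The third step is the gate. Divide the window into $N$ equal bins, with normalized box functions $e_j$. For large $N$, their span approximates $\mathcal C$, and $\psi\approx\sum_j\alpha_je_j$ with $\|\alpha\|=1$ and all $\alpha_j\neq0$. A mask makes all $\alpha_j$ positive. Since $S$ is unitary, it suffices to treat the inputs $\sum_j\beta_je_j$.

We shall find a finite set of scatterers and normalized incident waveforms $g_1,\dots,g_N$ \emph{with disjoint spectra}, such that the waveform $\sum_j\beta_jg_j$, $\|\beta\|\le1$, produces at $z=0$ the SF field
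\begin{equation}\label{gate}
b\approx\langle\alpha,\beta\rangle\,\phi_0,\qquad\|\phi_0\|=1.
\end{equation}
The reference plane $z=0$ will later be moved to the exit facet.

For $\nu>0$ we use spectral spreading, as in optical code-division multiplexing \cite{CDMA}. Two scatterers that exchange the bands sit at $t=0$ and $t=2\nu Z$. At $z=0$, incident signal light is in the SF band exactly when it arrived at $t=0$ during $-2Z<z<0$.

Partition $[0,1)$ into intervals of lengths $\alpha_j^2$, and fix an integer $Q$. Let $\tilde g_j(k)=e^{-ikZ}/\alpha_j$ if $k\in[0,1)$ and the fractional part of $Qk$ lies in the $j$th interval, and let it vanish otherwise. On $[0,1)$ the incident spectrum is then $e^{-ikZ}u(Qk)$, where $u$ has period one, mean $\langle\alpha,\beta\rangle$, and mean square $\|\beta\|^2$.

For $\beta=\alpha$ we have $u=1$, and the incident intensity is at most $2/[\pi(z+Z)^2]$. For $\beta\perp\alpha$, the primitive $\int_0^k u$ vanishes at integers and is bounded by $\|\beta\|$. Integration by parts then bounds the incident amplitude by $|z+Z|\,\|\beta\|/(\sqrt{2\pi}Q)$. Therefore
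\begin{equation}
\begin{aligned}
\|b\|^2&\ge1-\frac{4}{\pi Z}&&(\beta=\alpha),\\
\|b\|^2&\le\frac{Z^3}{3\pi Q^2}\|\beta\|^2&&(\beta\perp\alpha).
\end{aligned}
\end{equation}
Taking first $Z$ and then $Q$ large gives Eq.~(\ref{gate}).

For $\nu<0$ we use a chain of coupled cavities \cite{CROW}. Put mirrors at $t=0,-1,\dots,-n$. Call the one at $t=0$ the port, and number the cells from it. The round trip of a cell is $\ell=1/\mu+1/|\nu|$. Consider the rays that leave the right mirror of cell $q$ at $z\equiv s+(q-1)/|\nu|\pmod\ell$. Rays of neighboring cells reach their common mirror together. For each $s$ they therefore form a closed family, with one amplitude per cell.

At $z=0$, the ray in cell $q$ is SF light if $-s-(q-1)/|\nu|$ lies in $(0,1/|\nu|)$ modulo $\ell$. It is signal light on the complementary arc, of length $1/\mu$. Choose $s$ so that cell 1 holds SF light and no endpoint of the arcs is ever hit. Increasing $q$ by one advances the argument by $1/\mu$ modulo $\ell$, so infinitely many cells hold signal light. Mark cell 1 and $N-1$ of these cells, no two adjacent, and end the chain at the last marked cell. The cell types persist over a small interval of $s$.

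We need a real symmetric tridiagonal $n\times n$ matrix $H$, with nonzero off-diagonal entries, that has $N$ normalized eigenvectors concentrated on the marked cells and with first components $\approx\alpha_j$. Let $B=\mathrm{diag}(1,\dots,N)$ and orthonormalize $\alpha,B\alpha,\dots,B^{N-1}\alpha$. In this basis $B$ becomes a tridiagonal matrix $H_0$, with nonzero off-diagonal entries, whose eigenvectors have first components $\alpha_j$ \cite{Jacobi}. With the marked cells listed first, set
\begin{equation}
H=\begin{pmatrix}H_1&\sqrt\Lambda\,C\\ \sqrt\Lambda\,C^T&\Lambda H_2\end{pmatrix}.
\end{equation}
On each run of unmarked cells, $H_2$ is tridiagonal with entries $1,3,1$, so its inverse has nonzero corner entries. We can thus choose the nearest-neighbor couplings $C$, and then the diagonal matrix $H_1$, so that $H_1-CH_2^{-1}C^T=H_0$. Block inversion gives $(H-E)^{-1}\to(H_0-E)^{-1}\oplus0$ as $\Lambda\to\infty$. The spectral projections converge, so a large $\Lambda$ gives the required eigenvectors. The spectrum of $H$ is simple, because its first component determines each eigenvector.

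Let the mirror between cells $q$ and $q+1$ act on their amplitudes by
\begin{equation}
\exp\left[-i\tau\begin{pmatrix}H_{qq}&H_{q,q+1}\\H_{q,q+1}&0\end{pmatrix}\right].
\end{equation}
For the moment, close the port and the far end with perfect mirrors of reflection $1$ and $e^{-i\tau H_{nn}}$. Each mirror acts once per round trip, so the round-trip matrix is $U=1-i\tau H+O(\tau^2)$, the same throughout our interval of $s$. For small $\tau$, $U$ has eigenvectors $y_j$ close to those just constructed, with distinct eigenvalues $\omega_j$. Let $Y_j$ be the field at $z=0$ with amplitudes $y_j$ and a fixed normalized profile in $s$. Cell 1 is the only marked cell holding SF light, so $\sum_j\beta_jY_j$ satisfies Eq.~(\ref{gate}).

Now open the port to a small transmission amplitude $\zeta$, changing its matrix by $O(\zeta)$. We load the chain by time-reversed emission \cite{Cirac}. Followed backward in $z$, all light escapes. Otherwise the round-trip contraction would have an eigenvector that loses no norm. Its amplitude would vanish in cell 1 and then, because every interior mirror transmits, in each following cell. Hence $Y_j$ is produced by a normalized incident SF waveform $g_j$.

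The map from incident waveforms to fields at $z=0$ is an isometry that turns translation into evolution. Consequently
\begin{equation}
\|(e^{-ik\ell}-\omega_j)\tilde g_j\|=\|(e^{-iK\ell}-\omega_j)Y_j\|=O(\zeta).
\end{equation}
As $\zeta\to0$, $\tilde g_j$ concentrates on the set where $e^{-ik\ell}$ is closer to $\omega_j$ than to the other eigenvalues. These sets are disjoint, and truncating the spectra to them completes the gate.

For either sign of $\nu$, a further small change makes the $\tilde g_j$ normalized step functions with disjoint bounded supports. Shrinking all distances by a large factor $\Omega$ gives a gate for the waveforms $\sqrt\Omega\,g_j(\Omega z)$.

The fourth step is to turn each bin $e_j$ into its gate waveform. For every interval $J$ on which $\tilde g_j$ is a nonzero constant, allot a piece $I$ of bin $j$ of length $|I|=(T/N)|\tilde g_j|^2|J|$. These pieces fill the bin. By subdividing the $J$, we make each piece shorter than a chosen $\delta$. Let $\kappa(x)$ map $I$ affinely and increasingly onto $J$, and apply the mask with $\varphi'(x)=\Omega\kappa(x)/\mu$. On each piece we use the Fresnel identity
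\begin{multline}
(2\pi)^{-1/2}\int\chi(x)e^{icx^2/2-i\xi x}dx\\
=\sqrt{i/c}\;e^{-i\xi^2/2c}\big(e^{i\partial_x^2/2c}\chi\big)(\xi/c),
\end{multline}
with $c=\Omega\kappa'/\mu$. The operator on the right tends strongly to one as $\Omega\to\infty$. The waveform from bin $j$, after free travel to a point $t$, thus has the spectrum
\begin{equation}\label{spec}
\approx\Omega^{-1/2}\,|\tilde g_j(k/\Omega)|\,e^{i\theta(k)}.
\end{equation}
On each band $\Omega J$, $\theta$ is quadratic with $\theta''=O(1/\Omega)$. The group delay is $\theta'=(t-x)/\mu$, where $\kappa(x)=k/\Omega$. Since the bands are disjoint, one function $\theta$ serves for all $j$. We write $[z_-,z_+]$ for an interval containing all values of $\theta'$. For $\nu<0$ we take $t=T$, so that $z_-=0$ and $z_+=T/\mu$.

For $\nu>0$, reaching the exact threshold requires that we first synchronize the pieces. Put $t_*=\max(\mu,\nu)L_c\ge T$. For $x\in[0,T]$ the equation
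\begin{equation}
x+\mu z_x+\nu(L_c-z_x)=t_*
\end{equation}
has a solution $z_x\in[0,L_c]$, namely $x/(\nu-\mu)$ if $\nu>\mu$ and $(T-x)/(\mu-\nu)$ otherwise. Light that starts at $x$ and is converted at $x+\mu z_x$ therefore reaches $t_*$ at $z=L_c$. Let $t_I$ be this conversion point for the right end of $I$. If it falls inside a piece, move it to the right end of that piece.

At $t_I$ put a filter train with $\sigma=\sigma_0/\Omega$, where the period $2\pi/\sigma_0$ covers all the intervals $J$. Choose its polynomial, independently of $\Omega$, so that $|P|$ as a function of $k/\Omega$ approximates the indicator of $J$ in mean square. A slightly reduced Fej\'er mean, multiplied by a power of $w$, does this. Trains with the same $t_I$ are placed in succession. All have duration $O(1/\Omega)$, so the input that starts inside them is negligible for large $\Omega$.

Each train has a unitary transfer matrix that depends on $k$ only through $k/\Omega$. Up to a small mean-square error, it exchanges the two waves on its own band and preserves their intensities on the other bands. Each piece is thus converted once, at $t_I$. Besides its propagation delay it acquires a fixed phase function of $k/\Omega$, which we approximate by a step function, subdividing the bands accordingly. At $t=t_*+\delta$ the light is then in the SF band and again has the form (\ref{spec}), now with $z_\pm=L_c\pm O(\delta)$.

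In both cases it remains to correct the spectral phase. Fix $\rho>0$, put $z_0=z_++\rho$, and define on the signal bands
\begin{equation}
\Theta(k)=kz_0-\theta(k)+\arg\tilde g_j(k/\Omega).
\end{equation}
Then $\rho\le\Theta'\le R-\rho$, where $R=z_+-z_-+2\rho$. The Fej\'er kernel $F(k)=(1-\cos\rho k)/(\pi\rho k^2)$ is nonnegative, has unit integral, and contains only delays in $[-\rho,\rho]$. Integrating over the signal bands, set
\begin{equation}
P_0(k)=\int F(k-k')\,e^{i\Theta(k')+i(k-k')\Theta'(k')}\,dk'.
\end{equation}
It follows that $|P_0|\le1$ and that $P_0(k)=\int_0^Rp(z)e^{ikz}dz$, with $p$ continuous and zero at both ends. When $k$ and $k'$ lie in the same band, the phase in the integrand differs from $\Theta(k)$ by $O((k-k')^2/\Omega)$. Dominated convergence then gives $P_0e^{-i\Theta}\to1$ as $\Omega\to\infty$, at each fixed $k/\Omega$ interior to a band.

With $\Omega$ fixed, sample the response to form the polynomial $P(w)=\sigma\sum_mp(m\sigma)w^m$, of degree at most $R/\sigma$. Poisson summation gives $P(e^{ik\sigma})=\sum_mP_0(k+2\pi m/\sigma)$. Because $P_0=O(k^{-2})$, this equals $P_0(k)+O(\sigma^2)$ for $|k|\le\pi/\sigma$. For small $\sigma$, a slight rescaling ensures $|P|<1$, and the second step realizes the filter. Apart from the train's common delay when $\nu>0$, we obtain
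\begin{equation}\label{map}
e_j\ \longmapsto\ \approx\sqrt\Omega\,g_j\big(\Omega(z-z_0)\big).
\end{equation}
The output is signal light for $\nu>0$ and SF light for $\nu<0$, as the gates require.

The fifth step is to place the gate so that its reference plane is $z=L$. For $\nu>0$, the pulse (\ref{map}) leaves the filter at $z=L_c+O(\delta+\rho)$, which is less than $L$ for small $\delta$ and $\rho$. We put the gate to the right, at the point that the pulse reaches at $z=L$. All light moves to the right, so none returns to an earlier element.

For $\nu<0$, define $\rho>0$ by $L=(T+\mu\rho)(1/\mu+1/|\nu|)$, and put the port at $t=-\mu\rho$. The pulse leaves $t=T$ at $z_0=T/\mu+\rho$ and reaches the port at $z=L$. The round trip between filter and port is also $L$, so nothing reflected by the gate can reenter the filter. Only finitely many reflections occur before the exit. The perfect far mirror can therefore be replaced by one of small nonzero transmission, with arbitrarily small effect.

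The choices are made in the following order: $N$; the gate; $\delta$ and $\rho$; the synchronizing polynomials and phase steps; $\Omega$; $\sigma$; the far mirror; and the smooth pump. Later elements do not amplify earlier errors, because none increases the norm. By Eq.~(\ref{map}), the field produced by the gate waveforms carries nearly the whole input norm, so the remaining light is negligible. Equation (\ref{gate}) now gives $Gv\approx\langle\psi,v\rangle\phi$ on the unit ball of $\mathcal C$.

By unitarity, $\psi$ leaves almost no signal light, while its orthogonal complement in $\mathcal C$ is transmitted almost isometrically. For large $\Omega$ the output is concentrated within $O(1/\Omega)$ of the gate. Truncate the transmitted light to a window of duration $T$ there, and call the resulting map $A$. Then $A^\dagger A\approx1$, and $W=A(A^\dagger A)^{-1/2}$ satisfies Eq.~(\ref{main}). This proves the theorem.

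As an example, consider the 1-cm waveguides of Ref.~\cite{HK}. For $\mu=3\nu=3$~ps/cm, any mode can be selected from any finite orthogonal set in a window shorter than 2~ps, with efficiency at least $(1-\varepsilon)^2$ and crosstalk at most $\varepsilon^2$ per mode. For a longer window this is impossible in general. For $\mu=-\nu=1$~ps/cm, where a Gaussian pump gave the probabilities $0.6$ and $0.1$, the same guarantee holds for windows shorter than 0.5~ps.

To perform MRPC in an orthonormal basis $\psi_1,\dots,\psi_d$ of $\mathcal C$, apply the theorem first to $\psi_1$. The modes $W\psi_2,\dots,W\psi_d$ are orthonormal and lie in a window of duration $T$, so the theorem applies to them with the same waveguide. After $d$ passes, the cascade is within $d\varepsilon$, in operator norm on $\mathcal C$, of an isometry that sends each $\psi_j$ to detector $j$. On $n$-photon states the two maps differ by at most $nd\varepsilon$. Photon counting is insensitive to coherence between different total photon numbers. Thus, with ideal number-resolving detectors and vacuum in all other input modes, any state on $\mathcal C$ with mean photon number $\bar n$ obeys
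\begin{equation}
\frac12\sum_{\mathbf n}\big|p_{\rm det}(\mathbf n)-p_{\rm in}(\mathbf n)\big|\le\bar n\,d\,\varepsilon.
\end{equation}
Here $p_{\rm det}$ is the joint distribution of the counts and $p_{\rm in}$ is that of the photon numbers in the input modes. A change of basis, for instance to a mutually unbiased one, requires only new pumps.

These results concern the model (\ref{eom}) and are not a practical pump design. In our construction the pump bandwidth and peak power grow without bound as $\varepsilon\to0$, and later passes must handle broader signal spectra. We have not bounded these costs, and higher-order dispersion will limit a real device. Modes outside $\mathcal C$ may be converted, so we make no claim about the selectivity over all normal modes used in Ref.~\cite{Reddy13}. The exact threshold for $\mu\nu<0$, and the case $\mu\nu=0$, are not settled here.

\end{document}
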